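\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{slashed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\slashed{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\slashed{\mathcal{H}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Conformal powers of the Dirac operator]
{On Conformal Powers of the Dirac Operator beyond Einstein Manifolds}
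\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write the conformal powers of the Dirac operator on an arbitrary
semi-Riemannian {\it Spin}-manifold as explicit polynomials in first order
operators, give the generating function of these operators, and invert the
relation. We also find the exact range of existence: for even $n\geq4$ and
$N\geq\frac n2$, an $n$-dimensional conformal class admits a natural covariant
operator with leading part $\D^{2N+1}$ if and only if it is locally conformally
flat. The product formula of Fischmann, Krattenthaler and Somberg for Einstein
metrics is a special case of our formula, and we extend it to special Einstein
products.
\end{abstract}
\maketitle

\section{Introduction}

The Yamabe operator and the Dirac operator $\D$ each begin a sequence of
conformally covariant operators. The first sequence consists of the GJMS
operators \cite{GJMS}, the second of the conformal powers
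$\cD_{2N+1}=\D^{2N+1}+\cdots$, cf.~\cite{HS,GMP,Fi}. Both can be obtained from
the Poincar\'e-Einstein metric of Fefferman and Graham \cite{FG}. We work with
the operators $\cD_{2N+1}$ constructed in this way by Guillarmou, Moroianu and
Park \cite{GMP}.

In even dimension $n$ these constructions stop at a finite order. For the
Laplacian this is unavoidable: Gover and Hirachi \cite{GH}, extending
\cite{Gr}, proved that no natural operator with leading part $\Delta^k$,
$k>\frac n2$, is covariant on all conformal manifolds. They also conjectured
non-existence for most of the operators left exceptional by Eastwood and
Slov\'ak \cite{ES}, a class which contains $\D^{2N+1}$ for $N\geq\frac n2$.
Related obstructions for energy-momentum tensors are discussed in \cite{SVZ},
but we know of no non-existence theorem for the powers of $\D$.

The structure of the GJMS operators is described by Juhl's explicit and
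recursive formulas \cite{Ju,FG2}. Much less is known for spinors. On general
manifolds, Fischmann \cite{Fi} decomposed $\cD_3$ and $\cD_5$ into first order
operators. For all $N$, Fischmann, Krattenthaler and Somberg
\cite[Theorem~5.2]{FKS} proved that
\begin{equation}\label{eq:FKS}
 \cD_{2N+1}=\D\prod_{j=1}^N\big(\D^2-j^2\mu\big)
 \qquad\text{if }\ Ric(h)=(n-1)\mu h,
\end{equation}
and Hong \cite{Ho} recently found a product formula on Lorentzian
$S^1\times S^{n-1}$, $n$ even. The last section of \cite{FKS} proposes a
generating function of first order operators, the holographic deformation of
$\D$. Outside the Einstein case it remained conjectural, and the structure of
its zeroth order terms was left open.

Our aim is to remove the Einstein assumption, and to do so in the whole range in
which conformal powers exist. Theorem~\ref{thm:main} expresses $\cD_{2N+1}$ as
an explicit polynomial with positive integer coefficients in first order
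operators $M_1,M_3,\dots,M_{2N+1}$, and gives the inverse relation.
Theorem~\ref{thm:H} computes the generating function of the $M_{2k+1}$,
including its zeroth order terms. Theorem~\ref{thm:range} shows that for even
$n$ and $N\geq\frac n2$ non-existence holds on \emph{every single} conformal
class that is not locally conformally flat, Einstein or not. Finally,
Theorem~\ref{thm:product} extends \eqref{eq:FKS} to special Einstein products,
as Case and Malchiodi \cite{CM} did for the corresponding GJMS formula
\cite{Go}.

Several ideas are borrowed. The form of the main theorem is modelled on
\cite{Ju}. Conjugation by the square root of the volume ratio is the device used
in \cite{Ju,FG2}, and spinors for different metrics are compared as in
\cite{BG,BGM}. Our proof of the inversion formula is a formal version of the
Marchenko equations of inverse scattering, cf.~\cite{AKNS}. As in \cite{GH},
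non-existence is proved by linearizing at the flat metric, but an inversion of
hyperbolic space takes the place of the tractor computation.

The sections are arranged as follows. Section~\ref{sec:conv} fixes conventions.
Section~\ref{sec:var} treats the variation of the Dirac operator, and
Section~\ref{sec:rec} solves the algebraic problem to which it leads.
Section~\ref{sec:main} contains the main theorem, and Section~\ref{sec:range}
determines the range of existence. In Section~\ref{sec:app} we return to product
formulas, and show that $\cD_{2N+1}$, $N\geq 1$, commutes with $\D$ only for
Einstein metrics.

\section{Spinors, natural operators, and Poincar\'e-Einstein metrics}
\label{sec:conv}

Throughout, $(M,h)$ is a connected semi-Riemannian {\it Spin}-manifold of
signature $(p,q)$ and dimension $n\geq3$. Its spinor bundle $S(M,h)$ is
associated with the complex spinor module $\Delta_n$ of $Spin_0(p,q)$, and
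$Y\cdot Y\cdot\psi=-h(Y,Y)\psi$. For an orthonormal frame $\{s_i\}$ we put
$\varepsilon_i=h(s_i,s_i)$, so that
$\D=\sum_i\varepsilon_is_i\cdot\nabla_{s_i}$. Principal symbols are normalized
so that $\D$ has symbol $\xi\cdot$. We write $\cR$, $W$, $P$ and $B$ for the
Riemann, Weyl, Schouten and Bach tensors, and $J=\tr_hP$. The metric identifies
vectors with covectors and $2$-tensors with endomorphisms.

For $\widehat h=e^{2\sigma}h$ we identify $S(M,\widehat h)$ with $S(M,h)$ in the
usual way. The transformation law of interest is
\begin{equation}\label{eq:cov}
 \cP^{\widehat h}\circ e^{\frac{2N+1-n}{2}\sigma}
 =e^{-\frac{2N+1+n}{2}\sigma}\circ\cP^h .
\end{equation}
A \emph{natural $(2N+1)$-th power} of $\D$ is a universal expression
\begin{equation}\label{eq:nat}
 \cP^h=\D^{2N+1}+\sum_{j=0}^{2N-1}a_j(\cR,\nabla\cR,\dots)\nabla^j .
\end{equation}
Here $a_j$ is a $Spin_0(p,q)$-equivariant polynomial, homogeneous of weight
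$2N+1-j$ when $\nabla^l\cR$ has weight $l+2$. In particular, $a_j$ may involve
Clifford multiplication and the volume form. We call $\cP$ \emph{covariant on
$[h]$} if \eqref{eq:cov} holds for all pairs of metrics in the class $[h]$.
Homogeneity is no restriction for this question, since \eqref{eq:cov} with
constant $\sigma$ forces terms of any other weight to vanish on $[h]$.

An \emph{even family} is a smooth family of metrics $h_r$,
$0\leq r<\varepsilon$, with Taylor series $h+r^2h_{(2)}+r^4h_{(4)}+\cdots$. It
defines the metrics
\[
 \bar g=dr^2+h_r\ \text{ on }X=M\times[0,\varepsilon),\qquad
 g_+=r^{-2}\bar g\ \text{ on }\{r>0\},
\]
and $g_+$ is then said to be in normal form. All our arguments are local near
$r=0$. We use the following facts, the first three from
\cite[Chapters~3, 4 and~7]{FG} and the last from \cite{GL}.

\begin{enumerate}
\item[(F1)] For each $\widehat h\in[h]$ there is a diffeomorphism, smooth up to
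$r=0$ and fixing $M$, which brings $g_+$ into normal form with an even family
starting at $\widehat h$.
\item[(F2)] Every $h$ extends to an even family for which $Ric(g_+)+ng_+$ is
$O(r^\infty)$ if $n$ is odd and $O(r^{n-2})$ if $n$ is even. This determines
$h_{(2j)}$ as a natural tensor, for all $j$ if $n$ is odd and for $2j<n$ if $n$
is even. One has $h_{(2)}=-P$ and, for $n\neq4$,
$h_{(4)}=\frac14\big(P^2-\frac{B}{n-4}\big)$.
\item[(F3)] The metric $g_+$ has constant curvature $-1$ if and only if $h$ is
locally conformally flat and
\begin{equation}\label{eq:quad}
 h_r=h\big((1-\tfrac12r^2P)^2\,\cdot\,,\cdot\big).
\end{equation}
\item[(F4)] A \emph{special Einstein product} is a product
$(M'\times M'',h'+h'')$ of manifolds of dimensions $n'$ and $n''$ with
$Ric(h')=(n'-1)\mu h'$ and $Ric(h'')=-(n''-1)\mu h''$, $\mu\in\R$. For such a
metric $g_+$ is Einstein if $h_r$ is given by \eqref{eq:quad}, that is,
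\[
 h_r=\big(1-\tfrac\mu4r^2\big)^2h'+\big(1+\tfrac\mu4r^2\big)^2h''.
\]
We allow $n''=0$, which is the case of an Einstein metric.
\end{enumerate}

By the \emph{Poincar\'e-Einstein family} of $h$ we mean \eqref{eq:quad} in the
cases (F3) and (F4), and a family as in (F2) otherwise.

\section{Variation of the Dirac operator along an even family of metrics}
\label{sec:var}

Let $h_r=h(G_r\,\cdot\,,\cdot)$ be any even family, and put
$w=(\det G_r)^{1/4}$. Parallel transport for $\bar g$ along the $r$-lines is the
isometry $U_r:(TM,h)\to(TM,h_r)$ determined by
\begin{equation}\label{eq:U}
 \partial_rU_r=-\tfrac12G_r^{-1}(\partial_rG_r)U_r,\qquad U_0=1 .
\end{equation}
It lifts to an isomorphism $\beta_r:S(M,h)\to S(M,h_r)$. We define the
\emph{holographic deformation} of $\D$ by
\[
 \cH(r):=w\circ\beta_r^{-1}\circ\D^{h_r}\circ\beta_r\circ w^{-1}.
\]
Its Taylor series is even, and we write it, normalized as in \cite{FKS}, in the
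form
\begin{equation}\label{eq:M}
 \cH(r)=\sum_{k\geq0}\frac{(-1)^k}{(k!)^2}\Big(\frac r2\Big)^{2k}M_{2k+1}.
\end{equation}
Thus $M_1=\D$, and $M_{2k+1}$ is an operator of order at most one which depends
only on $h,h_{(2)},\dots,h_{(2k)}$.

For an endomorphism field $U$ let
$(\dv U)(Y)=\sum_j\varepsilon_jh((\nabla_{s_j}U)Y,s_j)$. A primed sum runs over
pairwise distinct indices.

\begin{theorem}\label{thm:H}
For every even family,
\begin{multline}\label{eq:H}
 \cH(r)\psi=\sum_i\varepsilon_is_i\cdot\nabla_{U_rs_i}\psi
 +\tfrac12(\dv U_r)\cdot\psi\\
 +\tfrac14\sideset{}{'}\sum_{i,j,k}\varepsilon_i\varepsilon_j\varepsilon_k\,
 h\big(U_r^{-1}(\nabla_{U_rs_i}U_r)s_j,s_k\big)\,s_i\cdot s_j\cdot s_k\cdot\psi .
\end{multline}
\end{theorem}

\begin{proof}
The frame $e_i=U_rs_i$ is $h_r$-orthonormal. Put
$\omega_{ijk}=h_r(\nabla^{h_r}_{e_i}e_j,e_k)$ and $c_{ijk}=h_r([e_i,e_j],e_k)$.
In a spin frame lifting $\{s_i\}$ we have
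\[
 \beta_r^{-1}\D^{h_r}\beta_r\psi=\sum_i\varepsilon_is_i\cdot e_i(\psi)
 +\tfrac14\sum_{i,j,k}\varepsilon_i\varepsilon_j\varepsilon_k\,\omega_{ijk}\,
 s_i\cdot s_j\cdot s_k\cdot\psi .
\]
The terms with $i=j$ and those with $i=k$ each contribute
$\frac14\sum_l\varepsilon_l(\dv_{h_r}e_l)s_l\cdot\psi$. In the terms with
distinct indices, the Koszul formula $2\omega_{ijk}=c_{ijk}-c_{jki}+c_{kij}$
allows us to replace $\omega_{ijk}$ by $\frac12c_{ijk}$. Since
$\dv_{h_r}e_i=\dv_he_i+2e_i(\log w)$, conjugation by $w$ replaces $\dv_{h_r}$ by
$\dv_h$.

Now evaluate at a point where $\nabla s_i=0$ for all $i$. There
$e_i(\psi)=\nabla_{U_rs_i}\psi$, $\dv_he_i=(\dv U_r)(s_i)$, and
\[
 c_{ijk}=h\big(U_r^{-1}\big[(\nabla_{U_rs_i}U_r)s_j
 -(\nabla_{U_rs_j}U_r)s_i\big],s_k\big).
\]
This gives \eqref{eq:H}.
\end{proof}

\begin{rem}
For the Poincar\'e-Einstein family,
$U_r=1+\frac12r^2P+\frac1{64}r^4E+\cdots$ with $E=16P^2+\frac8{n-4}B$ (here
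$n\neq4$ for the $r^4$-term). Hence
\begin{align}
 M_3&=-2\sum_i\varepsilon_iP(s_i)\cdot\nabla_{s_i}-dJ\cdot\,,\label{eq:M3}\\
 M_5&=\sum_i\varepsilon_iE(s_i)\cdot\nabla_{s_i}+\tfrac12(\dv E)\cdot\notag\\
 &\qquad-4\sideset{}{'}\sum_{i,j,k}\varepsilon_i\varepsilon_j\varepsilon_k\,
 h\big((\nabla_{s_i}P)s_j,Ps_k\big)\,s_i\cdot s_j\cdot s_k\cdot\,.\notag
\end{align}
The description in \cite[Section~6]{FKS} uses $G_r^{-1/2}$ in place of $U_r$.
The two agree for Einstein metrics, and always modulo $r^6$. They differ in
general, because the $r^6$-coefficient of $U_r$ has skew part
$\frac1{24}[h_{(2)},h_{(4)}]$.
\end{rem}

To treat both parities of $n$ together, let $\Sigma$ be the bundle over
$(X,\bar g)$ associated with the Clifford module $\Delta_n\oplus\Delta_n$ on
which, for $Y$ tangent to $M$,
\[
 \partial_r\cdot=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
 \partial_r\cdot Y\cdot=\begin{pmatrix}0&Y\cdot\\Y\cdot&0\end{pmatrix}.
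\]
This is the spinor bundle of $X$ if $n$ is odd, and a sum of two spinor bundles
if $n$ is even. Parallel transport identifies its sections with $r$-dependent
pairs $(u,v)$ of sections of $S(M,h)$. We use the conformal identification to
let $\D^{g_+}$ act on $\Sigma$, and put $\vartheta=r\partial_r$.

\begin{prop}\label{prop:bulk}
With $Q=r\cH(r)$ and $\lambda\in\C$,
\[
 (\D^{g_+}-i\lambda)\big(r^{\frac n2+\lambda}w^{-1}(u,v)\big)
 =i\,r^{\frac n2+\lambda}w^{-1}
 \big(\vartheta u-Qv,\ Qu-(\vartheta+2\lambda)v\big).
\]
\end{prop}

\begin{proof}
The hypersurface formula of \cite{BGM} reads
$\partial_r\cdot\D^{\bar g}=\widetilde D_r+\frac n2H_r-\nabla_{\partial_r}$.
Here $\widetilde D_r$ is the leafwise Dirac operator, which in our
trivialization is off-diagonal with both entries
$\beta_r^{-1}\D^{h_r}\beta_r$. The mean curvature satisfies
$\frac n2H_r=-\frac14\tr(G_r^{-1}\partial_rG_r)=-w^{-1}\partial_rw$. Together
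with $\D^{g_+}=r^{\frac n2+1}\D^{\bar g}r^{-\frac n2}$ this yields
\[
 \D^{g_+}=r^{\frac n2}w^{-1}\begin{pmatrix}i&0\\0&-i\end{pmatrix}
 \begin{pmatrix}\vartheta&-Q\\-Q&\vartheta\end{pmatrix}w\,r^{-\frac n2},
\]
and the claim follows.
\end{proof}

\section{A non-commutative recurrence and its inversion}\label{sec:rec}

In this section $M_1,M_3,\dots$ are arbitrary elements of a unital associative
$\C$-algebra. We put
\[
 A_k=\frac{M_{2k+1}}{(-4)^k(k!)^2},\qquad Q=\sum_{k\geq0}A_kr^{2k+1}.
\]
For $z\notin\{-1,-3,\dots\}$ the system
\begin{equation}\label{eq:sys}
 \vartheta u=Qv,\qquad(\vartheta+z)v=Qu
\end{equation}
has a unique formal solution $u(z)=\sum_ju_j(z)r^{2j}$,
$v(z)=\sum_jv_j(z)r^{2j+1}$ with $u_0=1$. Indeed, it is equivalent to
\begin{equation}\label{eq:rec}
 2j\,u_j=\sum_{k=0}^{j-1}A_kv_{j-1-k},\qquad
 (z+2j+1)\,v_j=\sum_{k=0}^{j}A_ku_{j-k}.
\end{equation}
By induction, $v_j$ and $u_{j+1}$ are rational in $z$, vanish at infinity, and
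have at most simple poles, located at $-1,-3,\dots,-2j-1$. Moreover
$zv_j(z)\to A_j$ as $z\to\infty$. We define
\begin{equation}\label{eq:K}
\begin{gathered}
 K_N:=\operatorname*{Res}_{z=-2N-1}v_N(z)=\sum_{k=0}^NA_ku_{N-k}(-2N-1),\\
 \cD_{2N+1}:=(-4)^N(N!)^2K_N .
\end{gathered}
\end{equation}

For a sequence $I=(k_1,\dots,k_{2l+1})$ of non-negative integers of odd length,
let
\begin{gather*}
 |I|=l+k_1+\dots+k_{2l+1},\\
 M_I=M_{2k_1+1}\cdots M_{2k_{2l+1}+1},\qquad
 \cD_I=\cD_{2k_1+1}\cdots\cD_{2k_{2l+1}+1}.
\end{gather*}
The subscripts in these products add up to $2|I|+1$. For $1\leq a\leq l$, let
$L_a$ be $a$ plus the sum of the first $2a$ entries of $I$, and let $R_a$ be $a$
plus the sum of the last $2a$ entries. With $N=|I|$, set
\begin{equation}\label{eq:coef}
\begin{aligned}
 n_I&=\frac{(N!)^2}{\prod_j(k_j!)^2}\prod_{a=1}^{l}\frac1{L_aR_a},\\
 m_I&=(-1)^l\frac{(N!)^2}{\prod_j(k_j!)^2}\prod_{j=1}^{2l}\frac1{k_j+k_{j+1}+1}.
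\end{aligned}
\end{equation}

\begin{lem}\label{lem:int}
The numbers $n_I$ and $(-1)^lm_I$ are positive integers.
\end{lem}

\begin{proof}
Put $L_0=0$ and $b_a=k_{2a-1}+k_{2a}+1=L_a-L_{a-1}$. Then
\begin{align*}
 \frac{N!}{\prod_jk_j!\prod_aL_a}
 &=\binom N{L_l}\prod_{a=1}^l\frac{(L_a-1)!}{L_{a-1}!\,k_{2a-1}!\,k_{2a}!},\\
 \frac{N!}{\prod_jk_j!\prod_ab_a}
 &=\frac{N!}{k_{2l+1}!\prod_ab_a!}\prod_{a=1}^l\binom{b_a-1}{k_{2a}}
\end{align*}
are products of multinomial coefficients. Multiplying each by the same
expression for the reversed sequence gives $n_I$ and $(-1)^lm_I$, respectively.
\end{proof}

\begin{prop}\label{prop:expl}
We have $\cD_{2N+1}=\sum_{|I|=N}n_IM_I$.
\end{prop}

\begin{proof}
Substitute \eqref{eq:rec} repeatedly into \eqref{eq:K}, with $z=-2N-1$. Each
word $A_{k_1}\cdots A_{k_{2l+1}}$ with $|I|=N$ arises exactly once, with one
divisor for each of its proper terminal segments. The last $2a$ letters
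contribute to $u_{R_a}$ and give the divisor $2R_a$. The segment left after
deleting the first $2a$ letters contributes to $v_{N-L_a}$ and gives the divisor
$z+2(N-L_a)+1=-2L_a$. Hence
\[
 K_N=\sum_{|I|=N}\frac{A_{k_1}\cdots A_{k_{2l+1}}}{(-4)^l\prod_aL_aR_a},
\]
which is the claim because $N=l+\sum_jk_j$.
\end{proof}

\begin{prop}\label{prop:inv}
We have $M_{2N+1}=\sum_{|I|=N}m_I\cD_I$.
\end{prop}

\begin{proof}
Write $u^k=u(2k+1)$ and $v^k=v(2k+1)$. As all poles are simple, the residues of
$u$ and $v$ at $z=-2k-1$ solve \eqref{eq:sys} for this value of $z$. They are of
the form $r^{2k+1}b$ and $r^{2k+1}a$, respectively, where $b$ is odd in $r$ and
$a$ is even with constant term $K_k$. The system becomes
\[
 \vartheta a=Qb,\qquad(\vartheta+2k+1)b=Qa .
\]
This is \eqref{eq:sys} at $z=2k+1$, so $a=u^kK_k$ and $b=v^kK_k$ by uniqueness.
The partial fraction expansions of the coefficients of $u$ and $v$ therefore
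read
\begin{equation}\label{eq:pf}
 u(z)=1+\sum_{k\geq0}\frac{r^{2k+1}v^kK_k}{z+2k+1},\qquad
 v(z)=\sum_{k\geq0}\frac{r^{2k+1}u^kK_k}{z+2k+1}.
\end{equation}
Multiplying the second identity by $z$ and letting $z\to\infty$ gives
$Q=\sum_kr^{2k+1}u^kK_k$. Into this we substitute \eqref{eq:pf} repeatedly, at
positive odd values of $z$. Each substitution raises the order in $r$, so the
process converges formally, and
\[
 A_N=\sum_{|I|=N}\frac{K_{k_1}\cdots K_{k_{2l+1}}}
 {4^l\prod_{j=1}^{2l}(k_j+k_{j+1}+1)} .
\]
It remains to insert the normalizations of $A_N$ and $K_k$.
\end{proof}

The next result will be the source of product formulas.

\begin{prop}\label{prop:ladder}
Let $D$ and $\check D$ be elements of the algebra with $D^2=\check D^2$. Let
$\mu\in\C$, $\kappa=\frac\mu4r^2$, and
\[
 Q=\frac{r(D+\kappa\check D)}{1-\kappa^2}.
\]
Mark by a check the objects obtained by interchanging $D$ and $\check D$. Then
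\[
 \cD_{2N+1}=(D\check D-N^2\mu)\,\check{\cD}_{2N-1}\qquad(N\geq1).
\]
\end{prop}

\begin{proof}
The definitions and $D^2=\check D^2$ give
\[
 Q-\kappa\check Q=rD,\quad\check Q-\kappa Q=r\check D,\quad
 QD=\check D\check Q,\quad Q\check D=D\check Q .
\]
For generic $z$ let $\nu=z+1$, $a=\check u(z+2)$ and $b=\check v(z+2)$, so that
$\vartheta a=\check Qb$ and $(\vartheta+\nu+1)b=\check Qa$. Define
\[
 u=a+\nu^{-1}r\check Db,\qquad v=\nu^{-1}rDa+\kappa b .
\]
Then
\begin{align*}
 \vartheta u&=(\check Q-r\check D)b+\nu^{-1}r\check D\check Qa=Qv,\\
 (\vartheta+z)v&=\nu^{-1}rD\check Qb+(rD+\kappa\check Q)a=Qu .
\end{align*}
Since $u$ is even with constant term $1$ and $v$ is odd, $(u,v)=(u(z),v(z))$. In
particular,
\[
 v_N(z)=\frac{D\check u_N(z+2)}{z+1}+\frac\mu4\,\check v_{N-1}(z+2).
\]
At $z=-2N-1$ the residue of $\check v_{N-1}(z+2)$ is $\check K_{N-1}$. By
\eqref{eq:rec}, that of $\check u_N(z+2)$ is $\frac1{2N}\check D\check K_{N-1}$.
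Thus $K_N=-\frac1{4N^2}(D\check D-N^2\mu)\check K_{N-1}$.
\end{proof}

\section{Polynomial structure of conformal powers of the Dirac operator}
\label{sec:main}

Let $h_r$ be an even family. We write $\cD_{2N+1}[h_r]$ for the operator
\eqref{eq:K} formed from the operators \eqref{eq:M}. We first check that it is
the obstruction by which conformal powers are defined in \cite{GMP} and
\cite[Section~5]{FKS}.

\begin{lem}\label{lem:obs}
Let $\lambda=-N-\frac12$ and $\psi\in\Gamma(S(M,h))$. There are sections
$\phi,\chi$ of $\Sigma$, smooth up to $r=0$, such that
\[
 \phi|_{r=0}=(\psi,0),\qquad
 (\D^{g_+}-i\lambda)\big(r^{\frac{n-2N-1}2}\phi\big)=r^{\frac{n+2N+1}2}\chi .
\]
For any such pair, the second component of $\chi|_{r=0}$ is $iK_N\psi$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:bulk}, the condition is that $w\phi$ solve
\eqref{eq:sys} with $z=-2N-1$ modulo $r^{2N+1}$. The coefficient of $r^j$ in the
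two components of $w\phi$ enters with the factors $j$ and $j-2N-1$, which are
non-zero for $1\leq j\leq2N$. So the Taylor coefficients of $w\phi$ through
order $2N$ exist, are unique, and are those given by \eqref{eq:rec}, applied to
$\psi$. At order $2N+1$ the second factor vanishes, and the second component of
$\chi|_{r=0}$ is $i\sum_kA_ku_{N-k}(-2N-1)\psi=iK_N\psi$.
\end{proof}

\begin{lem}\label{lem:cov}
Suppose that the metrics $g_+$ of two even families $h_r$ and $\widehat h_r$ are
related by a diffeomorphism which is smooth up to $r=0$ and fixes $M$. Then
$\widehat h_0=e^{2\sigma}h_0$ for some $\sigma$, and $\cD_{2N+1}[\widehat h_r]$
and $\cD_{2N+1}[h_r]$ are related by \eqref{eq:cov}.
\end{lem}

\begin{proof}
After pulling back, we have one metric $g_+$ and two defining functions $r$ and
$\widehat r=e^\omega r$, with $\omega$ smooth up to the boundary. Put
$\sigma=\omega|_M$. The conformal identification of the two bundles $\Sigma$ is
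smooth up to the boundary. There it preserves the inner unit normal, hence the
two components, and restricts to the conformal identification on $M$. If
$(\phi,\chi)$ is as in Lemma~\ref{lem:obs} for $r$, then
$(e^{\frac{2N+1-n}2\omega}\phi,\ e^{-\frac{2N+1+n}2\omega}\chi)$ is such a pair
for $\widehat r$. Now restrict to $M$.
\end{proof}

From now on, $\cD_{2N+1}$ without an argument refers to the Poincar\'e-Einstein
family. Combining Lemma~\ref{lem:obs} with Theorem~\ref{thm:H},
Lemma~\ref{lem:int} and Propositions~\ref{prop:expl} and~\ref{prop:inv}, we
arrive at the main theorem.

\begin{theorem}\label{thm:main}
Let $(M,h)$ be a semi-Riemannian {\it Spin}-manifold of dimension $n\geq3$, and
let $N\in\N_0$. If $n$ is even, assume that $N<\frac n2$, or that $h$ is locally
conformally flat or a special Einstein product. Let $M_1,M_3,\dots$ be the first
order operators given by \eqref{eq:M} and \eqref{eq:H}. Then the conformal
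powers of the Dirac operator satisfy
\begin{equation}\label{eq:main}
 \cD_{2N+1}=\sum_{|I|=N}n_I\,M_I,\qquad M_{2N+1}=\sum_{|I|=N}m_I\,\cD_I,
\end{equation}
with the coefficients $n_I\in\N$ and $m_I\in\Z$ of \eqref{eq:coef}. The same
identities hold for all $N$ for the operators attached to any even family.
\end{theorem}

The second identity is a recursion for $\cD_{2N+1}$, since $m_{(N)}=1$. The
first cases of the first identity are
\begin{align*}
 \cD_3&=M_3+M_1^3,\\
 \cD_5&=M_5+2(M_3M_1^2+M_1^2M_3)+M_1M_3M_1+M_1^5,\\
 \cD_7&=M_7+3(M_5M_1^2+M_1^2M_5)+M_1M_5M_1+6(M_3^2M_1+M_1M_3^2)\\
 &\quad+9M_3M_1M_3+3(M_3M_1^4+M_1^4M_3)+2(M_1M_3M_1^3+M_1^3M_3M_1)\\
 &\quad+4M_1^2M_3M_1^2+M_1^7 .
\end{align*}
With \eqref{eq:M3}, the first line is the formula for $\cD_3$ in \cite{GMP}.

\section{The range of existence of conformal powers}\label{sec:range}

We now show that the restriction on $N$ in even dimensions is forced, whatever
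construction is used.

\begin{theorem}\label{thm:range}
Let $(M,h)$ be a semi-Riemannian {\it Spin}-manifold of dimension $n\geq3$, and
let $N\in\N_0$. A natural $(2N+1)$-th power of $\D$ which is covariant on $[h]$
exists if and only if $n$ is odd, or $N<\frac n2$, or $h$ is locally conformally
flat. In each of these cases \eqref{eq:main} provides one.
\end{theorem}

The proof needs three lemmas. In them $n=2m\geq4$, $\eta$ is the flat metric of
signature $(p,q)$ on $\R^n$, and $\Box=\eta^{ab}\partial_a\partial_b$, with
repeated indices summed.

\begin{lem}\label{lem:weights}
Every $Spin_0(p,q)$-equivariant linear map from the space of algebraic Weyl
tensors to $\Sym^j\C^n\otimes\End(\Delta_n)$ is zero.
\end{lem}

\begin{proof}
After complexification, the Weyl tensors have highest weight $(2,2,0,\dots,0)$
if $n\geq6$, and highest weights $(2,\pm2)$ if $n=4$. The constituents of
$\Sym^j\C^n$ have highest weights $(i,0,\dots,0)$. Every highest weight of the
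tensor product is one of these plus a weight of $\End(\Delta_n)$, and the
entries of the latter lie in $\{0,\pm1\}$. So its second entry is not $\pm2$.
\end{proof}

\begin{lem}\label{lem:box}
Let $C$ be an algebraic Weyl tensor, $k_{ab}=C_{acbd}x^cx^d$, and $y=\eta(x,x)$.
On $\{y\neq0\}$ we have
\[
 \Box^m\big((y+r^2)^{-2}k\big)=c\,r^ny^{-n-2}k+O(r^{n+2})
\]
with a constant $c\neq0$.
\end{lem}

\begin{proof}
The components of $k$ are quadratic and are annihilated by $\Box$, as $C$ is
trace-free. Hence $\Box(y^{-a}k)=4a(a-m-1)y^{-a-1}k$, and
\[
 \Box^m(y^{-j-2}k)=4^m\prod_{l=0}^{m-1}(j+l+2)(j+l+1-m)\cdot y^{-j-m-2}k .
\]
The product vanishes for $0\leq j<m$, but not for $j=m$. Now use
$(y+r^2)^{-2}=\sum_j(-1)^j(j+1)r^{2j}y^{-j-2}$.
\end{proof}

\begin{lem}\label{lem:symbol}
Let $N\geq m$, and let $f=r^nT+O(r^{n+2})$ be a family of symmetric $2$-tensors
on an open subset of $\R^n$, even in $r$. If
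$\frac d{dt}\big|_{t=0}\cD_{2N+1}[\eta+tf]=0$, then $T=0$.
\end{lem}

\begin{proof}
The metric at $r=0$ is $\eta$ for all $t$, so $M_1=\D$ does not vary. By
\eqref{eq:U}, $U_r=1-\frac t2f+O(t^2)$. Thus, by \eqref{eq:H}, the operators
$M_{2j+1}$ with $j\geq1$ vanish at $t=0$, and their $t$-derivatives vanish for
$j<m$. The derivative of $M_{n+1}$ has as its symbol a fixed non-zero multiple
of $T(\xi)\cdot$.

In the derivative of \eqref{eq:main}, only words with one letter $M_{2j+1}$,
$j\geq m$, and $2N-2j$ letters $M_1$ survive. The symbol of order $2N-n+1$ is
therefore a non-zero multiple of
\[
 \sum_{i=0}^{2N-n}c_i\ \xi^i\cdot T(\xi)\cdot\xi^{2N-n-i},
\]
where the powers are Clifford powers and each $c_i$ is one of the positive
numbers $n_I$. Multiplying by $\xi$ and taking the trace on $\Delta_n$, we
obtain
\[
 \Big(\sum_ic_i\Big)\,\eta(\xi,\xi)^{N-m}\,T(\xi,\xi)=0
\]
for all $\xi$. Hence $T=0$.
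\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
If $n$ is odd or $N<\frac n2$, then \eqref{eq:main} involves only the natural
tensors of (F2), and so it is a natural power. It is covariant by (F1),
Lemma~\ref{lem:cov} and the uniqueness in (F2). For any $N$, inserting
\eqref{eq:quad} into \eqref{eq:main} also gives a natural power. It is covariant
on locally conformally flat classes by (F1), (F3) and Lemma~\ref{lem:cov}.

Conversely, let $n=2m$ and $N\geq m$, and let $\cP$ be a natural power which is
covariant on $[h]$. We fix a point $o\in M$ and show that $W(o)=0$. As $n\geq4$,
this implies that $h$ is locally conformally flat.

\smallskip
\emph{Step 1: linearization.} For an even family put
\[
 \cE[h_r]=\cP^{h_0}-\cD_{2N+1}[h_r].
\]
For metrics $\eta(G\,\cdot\,,\cdot)$ near $\eta$ on an open set $V\subset\R^n$,
we trivialize spinors by applying $G^{-1/2}$ to a constant orthonormal frame,
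chosen in accordance with the given orientations of $V$. The coefficients of
$\cE[h_r]$ at $x$ are then smooth functions of a finite jet of $h_r$ at $(x,0)$,
with no explicit dependence on $x$, and $\cE[\eta]=0$. Therefore
$\dot\cE(f):=\frac d{dt}\big|_{t=0}\cE[\eta+tf]$ is linear in $f$, and
\begin{equation}\label{eq:transl}
 \dot\cE(\partial_af)=[\partial_a,\dot\cE(f)].
\end{equation}

\smallskip
\emph{Step 2: the quadratic perturbation.} Choose $h$ in its conformal class so
that $P(o)=0$, and take normal coordinates at $o$. The metrics $h^t$ with
components $h_{ab}(tx)$ satisfy
\[
 h^t=\eta+t^2k+O(t^3),\qquad k_{ab}=C_{acbd}x^cx^d,
\]
where $C$ is a fixed non-zero multiple of $W(o)$. For small $t>0$, on a given
bounded set, $h^t$ is homothetic to the restriction of $h$ to an open subset of
$M$. Since \eqref{eq:cov} is local, $\cP$ is covariant on $[h^t]$.

Regard $h^t$ and $k$ as families independent of $r$. For such families
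$M_{2j+1}=0$ for $j\geq1$, so $\cE=\cP-\D^{2N+1}$. The curvature of $\eta+tk$ is
$t\dot\cR+O(t^2)$ with $\dot\cR$ a constant multiple of $C$, and its covariant
derivatives are $O(t^2)$. By \eqref{eq:nat},
$\dot\cE(k)=a_{2N-1}(\dot\cR)\partial^{2N-1}$. This is a constant coefficient
operator whose symbol depends linearly and equivariantly on $C$. It vanishes by
Lemma~\ref{lem:weights}, and thus
\begin{equation}\label{eq:small}
 \cE[h^t]=O(t^3).
\end{equation}

\smallskip
\emph{Step 3: inversion.} Let $V$ be a small ball whose closure lies in
$\{y\neq0\}$, and put $\rho=y+r^2$. For $x\in V$ and small $r$, the map
$\Phi(x,r)=(x,r)/|\rho|$ is an isometry of $r^{-2}(dr^2+\eta)$, smooth up to
$r=0$. By the Gauss lemma, $(h^t-\eta)_{ab}x^b=0$. So the terms involving
$d\rho$ drop out of the pull-back of $h^t-\eta$, and
\[
 \Phi^*\big(r^{-2}(dr^2+h^t)\big)=r^{-2}\big(dr^2+\tilde h^t_r\big),\qquad
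 (\tilde h^t_r)_{ab}(x)=h_{ab}\big(tx/|\rho|\big).
\]
This is again a normal form with an even family, and
\[
 \tilde h^t_r=\eta+t^2\tilde k+O(t^3),\qquad\tilde k=\rho^{-2}k .
\]
Give $V$ the orientations and the {\it Spin}-structure pulled back by
$\Phi|_{r=0}$. By Lemma~\ref{lem:cov} for $\cD_{2N+1}$, and by hypothesis for
$\cP$, the operator $\cE[\tilde h^t_r]$ arises from $\cE[h^t]$ by pull-back and
the law \eqref{eq:cov}. The bundle maps involved depend smoothly on $t$. Hence
\eqref{eq:small} gives $\cE[\tilde h^t_r]=O(t^3)$, that is,
$\dot\cE(\tilde k)=0$ on $V$.

\smallskip
\emph{Step 4: differentiation.} By \eqref{eq:transl}, the family
$f=\Box^m\tilde k$ also satisfies $\dot\cE(f)=0$. By Lemma~\ref{lem:box}, $f$
vanishes at $r=0$, so $\cP$ does not contribute to $\dot\cE(f)$. Thus
$\frac d{dt}\big|_{t=0}\cD_{2N+1}[\eta+tf]=0$. Lemmas~\ref{lem:box}
and~\ref{lem:symbol} now give $k=0$ on $V$. A tensor with the symmetries of the
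curvature is determined by $C_{acbd}x^cx^d$, so $C=0$ and $W(o)=0$.
\end{proof}

\begin{rem}
For even $n$, existence is stated with the bound $N\leq\frac n2$ in the
introduction of \cite{GMP} and in \cite[Theorem~5.1]{FKS}, and with $N<\frac n2$
in \cite{FS}. The strict bound is the correct one. For $N=\frac n2$ the
construction involves the undetermined trace-free part of $h_{(n)}$.

It also follows that, for even $n$ and $N\geq\frac n2$, the operator
\eqref{eq:FKS} of an Einstein metric with $W\neq0$ has no natural extension that
is covariant on the class of that metric. Gover \cite{Go} observed a phenomenon
of this kind for $\Delta^3$ in dimension four.
\end{rem}

\section{Application: product structure on special Einstein products}
\label{sec:app}

Let $M=M'\times M''$ be a special Einstein product of {\it Spin}-manifolds, as
in (F4). Splitting an orthonormal frame along the factors, we write
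$\D=\D'+\D''$. The two summands anticommute, because the Clifford
multiplications do and the mixed curvature vanishes.

After interchanging the factors and replacing $\mu$ by $-\mu$ if necessary, we
may assume that $n''$ is even or $n'$ is odd. Let $\gamma$ be Clifford
multiplication by the volume element of $M''$ if $n''$ is even, and of $M'$
otherwise, normalized by $\gamma^2=1$. Then $\gamma$ commutes with $\D'$ and
anticommutes with $\D''$.

\begin{theorem}\label{thm:product}
On a special Einstein product, for all $N\in\N_0$,
\[
 \cD_{2N+1}=\big(\D-N\sqrt\mu\,\gamma\big)\big(\D-(N-1)\sqrt\mu\,\gamma\big)
 \cdots\big(\D+N\sqrt\mu\,\gamma\big),
\]
with the $2N+1$ factors taken in this order.
\end{theorem}

\begin{proof}
Put $\kappa=\frac\mu4r^2$, $D=\D$ and $\check D=\D'-\D''$, so that
$D^2=\check D^2$ and $\check D=\gamma D\gamma$. The endomorphism
$U_r=(1-\kappa)^{-1}\oplus(1+\kappa)^{-1}$ is parallel, and
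Theorem~\ref{thm:H} gives
\[
 \cH(r)=\frac{\D'}{1-\kappa}+\frac{\D''}{1+\kappa}
 =\frac{D+\kappa\check D}{1-\kappa^2}.
\]
So Proposition~\ref{prop:ladder} applies.

The operators $Z_0=D\gamma$ and $Z_1=\gamma D$ commute, since both of their
products equal $D^2$. Read their indices modulo $2$. Then
$\gamma Z_i=Z_{i+1}\gamma$, $Z_0^2=D\check D$ and $Z_1^2=\check DD$. Iterating
Proposition~\ref{prop:ladder}, we find
\[
 \cD_{2N+1}=\prod_{j=1}^N\big(Z_{N-j}^2-j^2\mu\big)\cdot Z_N\gamma
 =\prod_{j=-N}^N\big(Z_{N-j}-j\sqrt\mu\big)\cdot\gamma .
\]
On the other hand, $\D-j\sqrt\mu\,\gamma=(Z_0-j\sqrt\mu)\gamma$. Moving all
factors $\gamma$ in the asserted product to the right gives the same expression.
\end{proof}

For $n''=0$ we can take $\gamma=1$, and the theorem is \eqref{eq:FKS}. The
Lorentzian product $S^1\times S^{n-1}$ of \cite{Ho} is also a special Einstein
product. We close by showing that a factorization with scalar shifts, for even
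one $N\geq1$, occurs only in the Einstein case.

\begin{theorem}\label{thm:converse}
Let $(M,h)$ and $N\geq1$ be as in Theorem~\ref{thm:main}. The following are
equivalent:
\begin{enumerate}
\item $h$ is Einstein;
\item $\cD_{2N+1}$ is a polynomial in $\D$ with constant coefficients;
\item $\cD_{2N+1}$ commutes with $\D$.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of \eqref{eq:FKS}, it remains to show that (3) implies (1). By
\eqref{eq:main},
\[
 \cD_{2N+1}=\D^{2N+1}+\sum_{j=0}^{2N-2}c_j\,\D^jM_3\D^{2N-2-j}
\]
modulo operators of order at most $2N-3$. Formula \eqref{eq:coef} gives
$c_{2a}=(a+1)(N-a)$ and $c_{2a+1}=(a+1)(N-1-a)$, so that
$\sum_j(-1)^jc_j=\frac12N(N+1)$.

Let $\xi$ be non-null, and let $\zeta$ be the component of $P(\xi)$ orthogonal
to $\xi$. By \eqref{eq:M3}, the symbol of order $2N$ of $[\D,\cD_{2N+1}]$ is
\[
 -2\sum_jc_j\big[\xi,\ \xi^j\cdot\zeta\cdot\xi^{2N-2-j}\big]
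 =-2N(N+1)\,\xi\cdot\zeta\cdot\xi^{2N-2}.
\]
If it vanishes, then $\zeta=0$. Thus every non-null vector is an eigenvector of
$P$, and $P$ is pointwise a multiple of $h$. As $n\geq3$, Schur's lemma shows
that $h$ is Einstein.
\end{proof}

\begin{thebibliography}{GJMS}

\bibitem[AKNS]{AKNS} M.~J. Ablowitz, D.~J. Kaup, A.~C. Newell and H. Segur,
\emph{The inverse scattering transform---Fourier analysis for nonlinear
problems}, Stud. Appl. Math. \textbf{53} (1974), 249--315.

\bibitem[BGM]{BGM} C. B\"ar, P. Gauduchon and A. Moroianu,
\emph{Generalized cylinders in semi-Riemannian and spin geometry},
Math. Z. \textbf{249} (2005), 545--580.

\bibitem[BG]{BG} J.-P. Bourguignon and P. Gauduchon,
\emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques},
Comm. Math. Phys. \textbf{144} (1992), 581--599.

\bibitem[CM]{CM} J.~S. Case and A. Malchiodi,
\emph{A factorization of the GJMS operators of special Einstein products and
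applications}, arXiv:2310.12013.

\bibitem[ES]{ES} M.~G. Eastwood and J. Slov\'ak,
\emph{Semiholonomic Verma modules}, J. Algebra \textbf{197} (1997), 424--448.

\bibitem[FG1]{FG} C. Fefferman and C.~R. Graham, \emph{The ambient metric},
Annals of Mathematics Studies, vol.~178, Princeton University Press, 2012.

\bibitem[FG2]{FG2} C. Fefferman and C.~R. Graham,
\emph{Juhl's formulae for GJMS operators and $Q$-curvatures},
J. Amer. Math. Soc. \textbf{26} (2013), 1191--1207.

\bibitem[Fi]{Fi} M. Fischmann,
\emph{On conformal powers of the Dirac operator on spin manifolds},
arXiv:1311.4182.

\bibitem[FKS]{FKS} M. Fischmann, C. Krattenthaler and P. Somberg,
\emph{On conformal powers of the Dirac operator on Einstein manifolds},
arXiv:1405.7304.

\bibitem[FS]{FS} M. Fischmann and P. Somberg,
\emph{Residue family operators on spinors and spectral theory of Dirac operator
on Poincar\'e-Einstein spaces}, arXiv:1402.0336.

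\bibitem[Go]{Go} A.~R. Gover,
\emph{Laplacian operators and $Q$-curvature on conformally Einstein manifolds},
Math. Ann. \textbf{336} (2006), 311--334.

\bibitem[GH]{GH} A.~R. Gover and K. Hirachi,
\emph{Conformally invariant powers of the Laplacian---a complete non-existence
theorem}, J. Amer. Math. Soc. \textbf{17} (2004), 389--405.

\bibitem[GL]{GL} A.~R. Gover and F. Leitner,
\emph{A sub-product construction of Poincar\'e-Einstein metrics},
arXiv:math/0608044.

\bibitem[Gr]{Gr} C.~R. Graham,
\emph{Conformally invariant powers of the Laplacian, II: Nonexistence},
J. London Math. Soc. \textbf{46} (1992), 566--576.

\bibitem[GJMS]{GJMS} C.~R. Graham, R. Jenne, L.~J. Mason and G.~A.~J. Sparling,
\emph{Conformally invariant powers of the Laplacian, I: Existence},
J. London Math. Soc. \textbf{46} (1992), 557--565.

\bibitem[GMP]{GMP} C. Guillarmou, S. Moroianu and J. Park,
\emph{Bergman and Calder\'on projectors for Dirac operators}, arXiv:1009.3179.

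\bibitem[HS]{HS} J. Holland and G. Sparling,
\emph{Conformally invariant powers of the ambient Dirac operator},
arXiv:math/0112033.

\bibitem[Ho]{Ho} D. Hong,
\emph{Powers of the Dirac operator on $S^1\times S^{n-1}$}, arXiv:2608.29316.

\bibitem[Ju]{Ju} A. Juhl,
\emph{Explicit formulas for GJMS-operators and $Q$-curvatures},
Geom. Funct. Anal. \textbf{23} (2013), 1278--1370.

\bibitem[SVZ]{SVZ} A. Stergiou, G.~P. Vacca and O. Zanusso,
\emph{Weyl covariance and the energy momentum tensors of higher-derivative free
conformal field theories}, J. High Energy Phys. \textbf{06} (2022), 104.

\end{thebibliography}

\end{document}
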